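\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\W{\mathbb{W}}
\def\bP{{\bf P}}
\def\bp{{\bf p}}
\def\cN{{\cal N}}
\def\x{\boldsymbol{x}}
\def\AN{A_{N-1}}
\def\BN{B_N}
\def\BNv{B^{\vee}_N}
\def\CN{C_N}
\def\CNv{C^{\vee}_N}
\def\BCN{BC_N}
\def\DN{D_N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}

\begin{document}

\title{\bf Fourier series, zeros of theta functions, \\
and a short construction of \\
elliptic determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori associated a one-parameter family of point processes with each of
the affine root systems $\AN$, $\BN$, $\BNv$, $\CN$, $\CNv$, $\BCN$, $\DN$,
and proved that they are determinantal, with kernels built from
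biorthogonal theta functions. His proof combines a case-by-case
computation of integrals with the Macdonald denominator formulas of
Rosengren and Schlosser. We give a short, self-contained proof of the
whole theorem that uses no denominator formula. Each of the theta
functions is a Gaussian-weighted Fourier series whose coefficients are
periodic up to sign. Their frequencies are disjoint, which gives
biorthogonality for the seven types at once. The periodicity and
Liouville's theorem show that their determinant does not vanish inside
the Weyl alcove. It therefore keeps its sign as time varies, and this
gives the nonnegativity of the density.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $S \subset \R$ be an interval and $N \in \N=\{1,2,\dots\}$.
Suppose that $\bp$ is a nonnegative symmetric function on $S^N$ with
integral $1$ over
\[
\W=\{\x=(x_1,\dots,x_N) \in S^N : x_1< \cdots <x_N\}.
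\]
A random vector $(X_1,\dots,X_N) \in \W$ with density $\bp$ defines a point
process $\Xi=\sum_{j=1}^N \delta_{X_j}$, whose {\it correlation functions} are
\begin{equation}
\rho(x_1,\dots,x_n)=\frac{1}{(N-n)!}\int_{S^{N-n}}
\bp(\x)\, dx_{n+1}\cdots dx_N, \quad 1 \leq n \leq N.
\label{eqn:rho}
\end{equation}
One calls $\Xi$ {\it determinantal} with {\it correlation kernel} $K$ if
$\rho(x_1,\dots,x_n)=\det_{1 \leq k,\ell \leq n}[K(x_k,x_\ell)]$ for all $n$.

In \cite{Kat19a}, Katori introduced seven families of such processes,
indexed by the non-exceptional irreducible reduced affine root systems.
They are elliptic extensions of the eigenvalue ensembles of the compact
classical groups. The density at time $t \in (0,t_*)$ is proportional to
\begin{equation}
q_t(\x)=\det_{1 \leq j,k \leq N}\Big[\overline{M_j(x_k,t_*-t)}\Big]
\det_{1 \leq j,k \leq N}\Big[M_j(x_k,t)\Big],
\label{eqn:q}
\end{equation}
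where $M_1,\dots,M_N$ are theta functions recalled in
Section \ref{sec:setting}. His main result, Theorem 3.3 of \cite{Kat19a}
together with Lemmas 3.1 and 3.2 there, is that $q_t$ can be normalized to
a probability density and that the resulting process is determinantal with
an explicit kernel. For later developments, see \cite{Kat19b,KS22,Kat23}.

By the standard algebra of biorthogonal ensembles \cite{Bor99,For10},
the theorem rests on two facts.
\begin{description}
\item[{[F1]}] The systems $\{M_j(\cdot,t_*-t)\}$ and $\{M_j(\cdot,t)\}$
are biorthogonal. In \cite{Kat19a} this is obtained from five separate
computations with double series.
\item[{[F2]}] The function $q_t$ is nonnegative. This is obvious at
$t=t_*/2$, where $q_t$ is a squared modulus, but not at other times.
In \cite{Kat19a} it is read off from the seven product evaluations of
$\det[M_j(x_k,t)]$ due to Rosengren and Schlosser
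\cite[Proposition 6.1]{RS06}, which are equivalent to the Macdonald
identities \cite{Mac72} for these root systems.
\end{description}
One can also reach {\bf [F2]} through Section 4 of \cite{Kat19a}. That
route needs a matrix identity for each type and the Karlin--McGregor
formula under four boundary conditions.

In this paper both facts are derived from one Fourier expansion,
(\ref{eqn:F}) below. Fact {\bf [F1]} becomes Parseval's identity. For
{\bf [F2]}, the point is that the two factors in (\ref{eqn:q}) come from
the {\it same} determinant at two different times. So we do not need its
value, or even its sign. We only need to know that it does not pass through
zero between these times. This is a statement about the zeros of a function
of one variable, and it follows from Liouville's theorem. The only facts
about theta functions that we quote are the quasi-periodicity and the zeros
of $\vartheta_1$.

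The paper is arranged as follows. Section \ref{sec:theta} gives the
definitions, the Fourier expansion, and the biorthogonality
(Lemma \ref{thm:ortho}). In Section \ref{sec:DPP} we prove the nonvanishing
(Lemma \ref{thm:nonzero}) and the nonnegativity (Lemma \ref{thm:positive}),
and conclude Katori's theorem (Theorem \ref{thm:main}).
Section \ref{sec:remarks} contains closing comments.
Appendix \ref{sec:appA} fixes the notation for theta functions, and
Appendix \ref{sec:appB} proves the standard integration formula for
biorthogonal systems.

\section{Theta Functions as Fourier Series} \label{sec:theta}
\subsection{The seven systems} \label{sec:setting}

Fix $r>0$ and put $\xi(x)=x/(2\pi r)$ and $\tau(t)=it/(2\pi r^2)$.
Each type is specified by the following data, where $j=1,\dots,N$.
\[
\begin{array}{c|ccccccc}
 & \AN & \BN & \BNv & \CN & \CNv & \BCN & \DN \\ \hline
\cN & N & 2N-1 & 2N & 2N+2 & 2N & 2N+1 & 2N-2 \\
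J_j & j-1/2 & j-1 & j-1 & j & j-1/2 & j & j-1 \\
\mu & 2 & 1 & 1 & 2 & 2 & 2 & 2 \\
\eta & 0 & -1 & -1 & -1 & -1 & -1 & 1
\end{array}
\]
For $\DN$ we take $N \geq 2$, since the functions below are undefined when
$\cN=0$. Let $S=[0,2\pi r)$ for $\AN$, and $S=[0,\pi r]$ for the other
types. With the Jacobi theta functions of Appendix \ref{sec:appA}, the
functions of \cite{Kat19a} are, for $t>0$,
\begin{align}
M_j(x,t)&=\psi_j(\xi(x),\tau(t))+\eta\,\psi_j(-\xi(x),\tau(t)),
\nonumber\\
\psi_j(\xi,\tau)&=e^{2\pi i J_j \xi}\,
\vartheta_\mu\big(\cN(J_j\tau+\xi);\cN^2\tau\big).
\label{eqn:M}
\end{align}
The normalizing constants are
\begin{equation}
m_j(t)=2\pi r\, w_j\,\vartheta_2\big(\cN J_j\tau(t);\cN^2\tau(t)\big),
\label{eqn:m}
\end{equation}
where $w_j=2$ for $j=1$ in types $\BN$, $\BNv$ and for $j=1,N$ in type
$\DN$, and $w_j=1$ otherwise.

\subsection{Fourier expansion and biorthogonality} \label{sec:ortho}

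Consider the sets of frequencies
\[
\Lambda_j=J_j+\cN/2+\cN\Z \ \subset\ \Lambda=J_1+\cN/2+\Z.
\]
The set $\Lambda$ is $\Z$ or $\Z+1/2$, so $-\Lambda=\Lambda$. Insert the
series (\ref{eqn:theta}) into (\ref{eqn:M}) and complete the square with
$\lambda=J_j+\cN(n-1/2)$. This gives
\begin{equation}
\psi_j(\xi,\tau)=\sum_{\lambda \in \Lambda} b_j(\lambda)\,
e^{\pi i\tau(\lambda^2-J_j^2)+2\pi i\lambda\xi},
\label{eqn:psi}
\end{equation}
where $b_j$ vanishes outside $\Lambda_j$, and $b_j(J_j+\cN(n-1/2))$ equals
$i(-1)^n$ if $\mu=1$ and $1$ if $\mu=2$. Put
$c_j(\lambda)=b_j(\lambda)+\eta\, b_j(-\lambda)$. Then
\begin{equation}
M_j(x,t)=e^{J_j^2t/2r^2}F_j(\xi(x),\tau(t)), \qquad
F_j(\xi,\tau)=\sum_{\lambda \in \Lambda} c_j(\lambda)\,
e^{\pi i\tau\lambda^2+2\pi i\lambda\xi},
\label{eqn:F}
\end{equation}
and
\begin{equation}
c_j(\lambda+\cN)=(-1)^\mu c_j(\lambda).
\label{eqn:periodic}
\end{equation}
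The series converge absolutely and locally uniformly for $\xi \in \C$ and
$\Im\tau>0$. If $\eta \neq 0$, then $F_j(-\xi,\tau)=\eta F_j(\xi,\tau)$.

\begin{lem} \label{thm:ortho}
For each of the seven types and all $s,t>0$, we have $m_j(t)>0$ and
\[
\int_S \overline{M_j(x,s)}\,M_k(x,t)\,dx=m_j(s+t)\,\delta_{jk},
\quad 1 \leq j,k \leq N.
\]
\end{lem}
\noindent{\it Proof} \,
We first check that
\begin{equation}
c_k=w_j\,\delta_{jk}\,b_j \quad \mbox{on $\Lambda_j$}.
\label{eqn:disjoint}
\end{equation}
The $J_j$ are distinct modulo $\cN$, so the sets $\Lambda_j$ are disjoint.
This settles $\AN$. For the other types $0 \leq J_j \leq \cN/2$, so
$\Lambda_j$ meets $-\Lambda_k$ only if $j=k$ and $J_j \in \{0,\cN/2\}$.
These are exactly the cases with $w_j=2$, and in them
$\eta\, b_j(-\lambda)=b_j(\lambda)$. Indeed, for $\DN$ both sides equal $1$
on $\Lambda_j$. For $\BN$ and $\BNv$ we have $J_j=0$, so
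$\lambda \to -\lambda$ is $n \to 1-n$, which changes the sign of $i(-1)^n$.
This proves (\ref{eqn:disjoint}).

If $\eta \neq 0$, use the parity of $M_k$ to move the second term of $M_j$
in (\ref{eqn:M}) to $[-\pi r,0]$. For every type, the integral is then that
of $\overline{\psi_j(\xi(x),\tau(s))}\,M_k(x,t)$ over an interval of length
$2\pi r$. On such an interval the functions $e^{i\lambda x/r}$,
$\lambda \in \Lambda$, are orthogonal. By (\ref{eqn:psi}), (\ref{eqn:F}),
(\ref{eqn:disjoint}), and $|b_j|=1$ on $\Lambda_j$, the integral equals
\[
2\pi r\,w_j\,\delta_{jk}\sum_{\lambda \in \Lambda_j}
e^{-(\lambda^2-J_j^2)(s+t)/2r^2}.
\]
The sum is positive. By the identity (\ref{eqn:psi}) with $\mu=2$ and
$\xi=0$, it is the theta function in (\ref{eqn:m}) at time $s+t$. \qed

\vskip 0.3cm
\noindent{\bf Remark 1} \,
This is Lemma 2.1 of \cite{Kat19a}, whose proof also rests on the
orthogonality of exponentials. The saving here comes from completing the
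square before integrating. The description of theta functions by periodic
coefficients is classical \cite[Chapter I]{Mum83}. As noted in
\cite{Kat19a}, the case $s=t$ of type $\AN$ is stated in
\cite[p.~217]{For10}.

\section{Positivity and Determinantal Structure} \label{sec:DPP}
\subsection{Nonvanishing of the determinant} \label{sec:nonzero}

\begin{lem} \label{thm:nonzero}
If $t>0$ and $x_1,\dots,x_N$ are distinct interior points of $S$, then
$\det_{1 \leq j,k \leq N}[M_j(x_k,t)] \neq 0$.
\end{lem}
\noindent{\it Proof} \,
Write $\tau=\tau(t)$ and $\xi_k=\xi(x_k)$. The functions $F_j(\cdot,\tau)$
are linearly independent by Lemma \ref{thm:ortho}. So it suffices to show
that a linear combination $f$ of them which vanishes at
$\xi_1,\dots,\xi_N$ is identically zero.

The function $f$ is entire. By (\ref{eqn:F}), and by the shift
$\lambda \to \lambda+\cN$ together with (\ref{eqn:periodic}),
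\begin{equation}
f(\xi+1)=\kappa f(\xi), \qquad
f(\xi+\cN\tau)=(-1)^\mu e^{-\pi i\cN(2\xi+\cN\tau)}f(\xi),
\label{eqn:quasi}
\end{equation}
where $\kappa=1$ if $\Lambda=\Z$ and $\kappa=-1$ otherwise. Moreover, $f$ is
even for $\DN$ and odd for the five types with $\eta=-1$. Hence $f$ has the
following real zeros, which are distinct modulo $1$.
\[
\begin{array}{c|ccccc}
 & \AN & \DN & \BN,\BNv,\CNv & \BCN & \CN \\ \hline
\mbox{zeros} & \xi_k & \pm\xi_k & 0,\ \pm\xi_k & 0,\ \pm\xi_k
 & 0,\ 1/2,\ \pm\xi_k \\
\mbox{number} & \cN & >\cN & >\cN & \cN & \cN
\end{array}
\]
For $\CN$ we used $\Lambda=\Z$, which gives $f(1/2)=f(-1/2)=-f(1/2)$.

Choose $\cN$ of these zeros, $a_1,\dots,a_{\cN}$, and put
\[
P(\xi)=\prod_{\ell=1}^{\cN}\vartheta_1(\xi-a_\ell;\cN\tau).
\]
The zeros of $P$ are simple and lie at $a_\ell+\Z+\cN\tau\Z$. By
(\ref{eqn:quasi}) they are zeros of $f$, so $f/P$ is entire. Since the
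$a_\ell$ are real, (\ref{eqn:quasi}) and (\ref{eqn:theta_quasi}) show that
$|f/P|$ has periods $1$ and $\cN\tau$. By Liouville's theorem, $f=\gamma P$
for a constant $\gamma$. We have $\gamma=0$ in every case.
\begin{itemize}
\item For $\DN$, $\BN$, $\BNv$, $\CNv$, the table contains a further zero
of $f$, and $P$ does not vanish there.
\item For $\BCN$ and $\CN$, (\ref{eqn:quasi}) at $\xi=-\cN\tau/2$ gives
$f(\cN\tau/2)=f(-\cN\tau/2)$. As $f$ is odd, $f(\cN\tau/2)=0$, whereas
$P(\cN\tau/2) \neq 0$.
\item For $\AN$, we have $\kappa=(-1)^{N-1}$, whereas
$P(\xi+1)=(-1)^NP(\xi)$. \qed
\end{itemize}

\noindent{\bf Remark 2} \,
Dividing by a product of $\vartheta_1$'s is a classical device. Rosengren
and Schlosser use it, together with the zeros forced at half-periods, to
factorize their theta functions \cite[Lemma 3.2]{RS06}, and the argument
above is adapted from theirs. They go on to identify the seven
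multivariate products and to compute the constants
\cite[Propositions 3.4 and 6.1]{RS06}. The next lemma makes both of these
steps unnecessary for our purpose.

\subsection{Main result} \label{sec:main}

Fix $0<t<t_*<\infty$ and define $q_t$ by (\ref{eqn:q}).

\begin{lem} \label{thm:positive}
We have $q_t(\x)>0$ if $x_1,\dots,x_N$ are distinct interior points of $S$,
and $q_t(\x) \geq 0$ for all $\x \in \R^N$.
\end{lem}
\noindent{\it Proof} \,
Fix distinct interior points, and for $s>0$ let
\[
\Delta(s)=\det_{1 \leq j,k \leq N}[F_j(\xi(x_k),\tau(s))].
\]
Then $\overline{\Delta(s)}=\pm\Delta(s)$, with a sign independent of $s$.
Indeed, for $\AN$ we have $-\Lambda_j=\Lambda_{N+1-j}$, so complex
conjugation reverses the order of the rows. For the other types, $F_j$ is a
sine or cosine series with coefficients
$2i\,b_j(\lambda)e^{-\lambda^2s/2r^2}$ or
$2\,b_j(\lambda)e^{-\lambda^2s/2r^2}$, respectively. So the entries are all
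real (types $\BN$, $\BNv$, $\DN$) or all purely imaginary
(types $\CN$, $\CNv$, $\BCN$).

Thus $s \mapsto \Delta(s)$ is a continuous path in $\R$ or in $i\R$. By
Lemma \ref{thm:nonzero} it avoids $0$, so it stays on one open half-line.
Hence $\overline{\Delta(t_*-t)}\Delta(t)>0$, and by (\ref{eqn:F}) $q_t(\x)$
is a positive multiple of this number.

By continuity, $q_t \geq 0$ on $S^N$. This extends to $\R^N$, because $q_t$
is $2\pi r$-periodic in each variable, and is also even in each variable
when $\eta \neq 0$. \qed

\begin{thm}[Katori \cite{Kat19a}] \label{thm:main}
For each of the types $\AN$, $\BN$, $\BNv$, $\CN$, $\CNv$, $\BCN$, $\DN$
and every $t \in (0,t_*)$, the function
\[
\bp_t(\x)=\frac{q_t(\x)}{\prod_{j=1}^N m_j(t_*)}
\]
is the density of a probability measure $\bP_t$ on the Weyl alcove $\W$.
The point process $(\Xi,\bP_t)$ is determinantal with correlation kernel
\[
K_t(x,y)=\sum_{j=1}^N \frac{M_j(x,t)\,\overline{M_j(y,t_*-t)}}{m_j(t_*)},
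\quad x,y \in S.
\]
\end{thm}
\noindent{\it Proof} \,
The function $\bp_t$ is symmetric, and it is nonnegative by
Lemmas \ref{thm:ortho} and \ref{thm:positive}. Put
$f_j=M_j(\cdot,t)/m_j(t_*)$ and $g_j=\overline{M_j(\cdot,t_*-t)}$. Then
$\bp_t(\x)=\det[f_j(x_k)]\det[g_j(x_k)]$, and
$\int_S f_jg_k\,dx=\delta_{jk}$ by Lemma \ref{thm:ortho}. Apply
Lemma \ref{thm:integration}. The case $n=0$ gives
$\int_{\W}\bp_t\,d\x=(1/N!)\int_{S^N}\bp_t\,d\x=1$. The cases
$1 \leq n \leq N$ say that the correlation functions (\ref{eqn:rho}) equal
$\det_{1 \leq k,\ell \leq n}[K_t(x_k,x_\ell)]$. \qed

\section{Concluding Remarks} \label{sec:remarks}

We have proved the nonnegativity, the normalization, and the kernel formula
for all seven types and all $t \in (0,t_*)$. The root system enters only
through elementary checks on the table in Section \ref{sec:setting}.

The limits $t_* \to \infty$ and $N \to \infty$ in Sections 3.2 and 3.3 of
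\cite{Kat19a} are computed from the kernel, and the realization by
noncolliding Brownian bridges in Section 4 there starts from the
determinants (\ref{eqn:q}). These are separate results, which we have not
reproved. The Macdonald denominator formulas are still needed to write
$q_t$ as a product, as in the Selberg-type integrals of \cite{Kat19a}, but
they are not needed to construct the processes or to find their
correlations.

\appendix
\section{Notation for Theta Functions} \label{sec:appA}

For $v \in \C$ and $\Im\tau>0$, let
\begin{align}
\vartheta_1(v;\tau)&=\sum_{n \in \Z} i(-1)^n
e^{\pi i\tau(n-1/2)^2+2\pi i(n-1/2)v},
\nonumber\\
\vartheta_2(v;\tau)&=\sum_{n \in \Z}
e^{\pi i\tau(n-1/2)^2+2\pi i(n-1/2)v}.
\label{eqn:theta}
\end{align}
We use two textbook facts \cite[Sections 21.11 and 21.12]{WW27}. The entire
function $\vartheta_1(\cdot;\tau)$ satisfies
\begin{equation}
\vartheta_1(v+1;\tau)=-\vartheta_1(v;\tau), \qquad
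\vartheta_1(v+\tau;\tau)=-e^{-\pi i(2v+\tau)}\vartheta_1(v;\tau).
\label{eqn:theta_quasi}
\end{equation}
Its zeros are simple and are exactly the points of $\Z+\tau\Z$.

\section{Integration of Biorthogonal Determinants} \label{sec:appB}

The following formula is standard \cite{Bor99,For10}. We include a direct
proof, which takes the place of the Fredholm expansion in Appendix C of
\cite{Kat19a}.

\begin{lem} \label{thm:integration}
Let $f_j,g_j \in L^2(S)$, $1 \leq j \leq N$, satisfy
$\int_S f_jg_k\,dx=\delta_{jk}$. Then, for $0 \leq n \leq N$,
\begin{align*}
&\frac{1}{(N-n)!}\int_{S^{N-n}}
\det_{1 \leq j,k \leq N}[f_j(x_k)]\det_{1 \leq j,k \leq N}[g_j(x_k)]\,
dx_{n+1}\cdots dx_N \\
&\qquad =\det_{1 \leq k,\ell \leq n}
\Big[\sum_{j=1}^N f_j(x_k)g_j(x_\ell)\Big],
\end{align*}
where an empty determinant equals $1$.
\end{lem}
\noindent{\it Proof} \,
Expand the two determinants as sums over permutations $\sigma$ and
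$\sigma'$. Integration leaves only the terms with $\sigma'(k)=\sigma(k)$
for all $k>n$, that is, $\sigma'=\sigma\omega$ with $\omega$ a permutation
of $\{1,\dots,n\}$. Summing over $\omega$, we find that the left side equals
\[
\frac{1}{(N-n)!}\sum_{\sigma}
\det_{1 \leq k,\ell \leq n}[f_{\sigma(k)}(x_k)g_{\sigma(k)}(x_\ell)]
=\sum_{j_1,\dots,j_n \ {\rm distinct}}\
\det_{1 \leq k,\ell \leq n}[f_{j_k}(x_k)g_{j_k}(x_\ell)].
\]
If two indices $j_k$ coincide, the last determinant has two proportional
rows and vanishes. We may therefore sum over all
$(j_1,\dots,j_n) \in \{1,\dots,N\}^n$, and linearity in each row gives the
right side. \qed

\end{document}
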